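\documentclass[12pt, a4paper]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\x}{\times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetric unions and three-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every symmetric union is a ribbon knot. The converse was recently shown to be false, which leaves the problem of deciding which ribbon knots are symmetric unions. We prove that a knot is a symmetric union whenever it has a three-bridge splitting whose two tangles both form a two-component unlink with one and the same trivial tangle. We deduce that $3_1\# 8_{11}$, one of Lamm's candidates for a non-symmetric ribbon knot, is a symmetric union, and that a connected sum of two-bridge knots is slice if and only if it becomes a symmetric union after adding a knot of the form $J\#-J$. The extra summand is needed in general. We determine exactly which sums of two two-bridge knots of equal determinant are symmetric unions, and obtain infinitely many alternating three-bridge ribbon knots which are not. We also show that every knot of Arf invariant zero shares its Vassiliev invariants, up to any given degree, with a symmetric union.
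\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Symmetric unions and ribbon knots}\label{ss:su}

We work in the smooth category. Let $\rho(x,y,z)=(-x,y,z)$ be the reflection of $\bR^3$ in the plane $E=\{x=0\}$. We draw diagrams by projecting to the $(x,y)$-plane, and call the image of $E$ the \emph{axis}. A knot diagram is a \emph{symmetric union diagram} if reflecting it has the same effect as switching its crossings on the axis, and if it meets the axis in exactly two points besides those crossings. A knot having such a diagram is a \emph{symmetric union}. The notion is due to Kinoshita and Terasaka~\cite{KT} and, in this generality, to Lamm~\cite{La00}.

Write $-K$ for the mirror image of $K$ with the reversed orientation. Smoothing the crossings on the axis in the direction of the axis turns a symmetric union diagram into a diagram of $J\#-J$, where $J$ is a knot called the \emph{partial knot}. Every knot $J\#-J$ is a symmetric union, and the class of symmetric unions is closed under mirror image, reversal and connected sum~\cite{La00,EL07}.

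The segments joining the points of a symmetric union to their mirror images sweep out a ribbon disk. Lamm asked whether, conversely, every ribbon knot is a symmetric union. This existence question and the companion question of uniqueness motivate the refined Jones polynomial of Eisermann and Lamm~\cite{EL11} and the refined spin models of Collari and Lisca~\cite{CL}. Those invariants tell symmetric diagrams apart. The present paper is about existence.

\subsection{Lamm's candidates and the known obstructions}\label{ss:history}

All ribbon two-bridge knots are symmetric unions, by work of Lamm~\cite{La21a} together with Lisca's classification~\cite{Li07a}. For some other small ribbon knots no symmetric diagram was found, and Lamm proposed them as counterexamples~\cite{La21b}. Among them are the composite knots $3_1\#8_{10}$ and $3_1\#8_{11}$, with the chiralities which make them ribbon. Their summands are neither slice nor mirror images of each other, so there is no evident way of placing them symmetrically. Tanaka~\cite{Ta} and Kose~\cite{Ko20} gave evidence in this direction. They proved that a composite knot having a symmetric union diagram with a single twist region on the axis has a nontrivial summand of the form $J\#-J$; see also the discussion in~\cite{Ko21}.

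Boileau, Kitano and Nozaki~\cite{BKN} recently answered Lamm's question in the negative, by means of a ribbon Montesinos knot with five rational tangles and determinant $729$. It remains to find out where the border between the two classes lies, and which invariants can see it.

\subsection{Results and contents of the paper}\label{ss:results}

Our main result is Theorem~\ref{t:main}. It says that a knot is the plat closure of a symmetric braid on six strands if and only if it is the union of two trivial three-string tangles, each of which forms a two-component unlink with a common third trivial tangle. No reflection appears in this condition: the symmetry is produced by the proof. In terms of double branched covers, the theorem applies to every $\bZ/2$-homology sphere obtained by integral surgery on a tunnel number one knot in $S^1\x S^2$ (Corollary~\ref{c:tunnel}).

Lisca~\cite{Li07b} classified the slice connected sums of two-bridge knots and showed that they are ribbon. We give three applications to this class. Here $K(p,q)$ is the two-bridge knot whose double branched cover is the lens space $L(p,q)$.

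\begin{enumerate}
\item For all odd $m,n\geq 3$ and all $k$ prime to $m$ with $0<k<m$, the knot
\[
K(m^2n,\,mnk+1)\,\#\,K(n,n-1)
\]
is a symmetric union (Theorem~\ref{t:family}). The smallest case is Lamm's candidate $3_1\#8_{11}$.
\item A connected sum $K$ of two-bridge knots is slice if and only if $K\#J\#-J$ is a symmetric union for some knot $J$ (Theorem~\ref{t:stable}).
\item If $K_1$ and $K_2$ are two-bridge knots of the same determinant, then $K_1\#-K_2$ is a symmetric union if and only if $K_1=K_2$ or both knots are slice (Theorem~\ref{t:equal}). Thus $K(75,16)\#-K(75,31)$ is an alternating three-bridge ribbon knot which is not a symmetric union, although it becomes one after adding the square knot.
\end{enumerate}

We also settle the question of whether finite type invariants give obstructions. For every $k\geq 3$, a knot has the same Vassiliev invariants of degree less than $k$ as some symmetric union if and only if its Arf invariant vanishes (Theorem~\ref{t:vassiliev}). This strengthens the corresponding theorem of Ng~\cite{Ng} for ribbon knots.

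We do not decide whether $3_1\#8_{10}$ is a symmetric union. Among sums of two two-bridge knots, the only ones we leave undecided are those of type (d) in Theorem~\ref{t:lisca} whose summands have different determinants.

Section~\ref{s:plats} sets up the notation and states Theorem~\ref{t:main}, which is proved in Section~\ref{s:proof}. The applications are in Section~\ref{s:applications}, except for the proof of Theorem~\ref{t:equal}, which occupies Section~\ref{s:equal}. Section~\ref{s:vassiliev} deals with finite type invariants and is independent of the rest.

\section{Trivial tangles and symmetric plats}\label{s:plats}

\subsection{Trivial tangles}\label{ss:tangles}

Let $B$ be the unit ball, $S=\partial B$, and let $r$ be the reflection in the equatorial plane. Choose points $p_1^+,p_2^+,p_3^+$ in the open upper hemisphere forming a horizontal equilateral triangle. Set $p_i^-=r(p_i^+)$ and $P=\{p_1^\pm,p_2^\pm,p_3^\pm\}$, and let $e_i\subset S$ be the arc of meridian joining $p_i^+$ to $p_i^-$. Denote by $\cM$ the group of isotopy classes of orientation-preserving diffeomorphisms of $(S,P)$.

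A \emph{trivial tangle} is a union of three disjoint arcs in $B$, with endpoints $P$, which can be pushed simultaneously into $S$. We consider tangles up to isotopy fixing $S$. The group $\cM$ acts transitively on trivial tangles. Two trivial tangles $T,T'$, placed in the two halves of the double of $B$, form a link $L(T,T')\subset S^3$. For each $f\in\cM$ we have $L(fT,fT')=L(T,T')$.

Two tangles made of straight chords play a special role:
\[
A=[p_1^+,p_1^-]\cup[p_2^+,p_2^-]\cup[p_3^+,p_3^-],\qquad
A'=[p_1^+,p_2^+]\cup[p_1^-,p_2^-]\cup[p_3^+,p_3^-].
\]
The link $L(A,A')$ is the two-component unlink.

We write $\Sigma(L)$ for the double cover of $S^3$ branched along $L$. Let $F$ be the genus two surface which double covers $S$ with branch set $P$. The double cover of $B$ branched along a trivial tangle is a handlebody bounded by $F$. We use the following facts, due to Birman and Hilden~\cite{BH}. The group $\cM$ is the quotient of the mapping class group of $F$ by the hyperelliptic involution. Moreover, taking double covers is an equivariant bijection between trivial tangles and handlebodies bounded by $F$, the latter considered up to diffeomorphisms which are the identity on $F$. If $T,T'$ correspond to $V,V'$, then $V\cup_F V'$ is a Heegaard splitting of $\Sigma(L(T,T'))$.

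\subsection{Symmetric plats}\label{ss:symplats}

Call an element of $\cM$ \emph{doubled} if it is represented by a diffeomorphism which commutes with $r$ and preserves each hemisphere. An example is the rotation $Q$ of order three about the vertical axis. Let $\tau_i\in\cM$ be the positive half twist along $e_i$.

\begin{defn}\label{d:plat}
Let $\Gamma\subset\cM$ be the subgroup generated by the doubled elements and by $\tau_1,\tau_2,\tau_3$. A \emph{symmetric plat} is a knot of the form $L(A',gA')$ with $g\in\Gamma$.
\end{defn}

\begin{lemma}\label{l:plat}
The symmetric plats are the knots which are plat closures of words in the six-strand braids
\begin{equation}\label{e:generators}
\sigma_3,\qquad \sigma_2\sigma_4^{-1},\qquad \sigma_1\sigma_5^{-1}
\end{equation}
and their inverses. Each of them is a symmetric union whose partial knot is trivial or two-bridge.
\end{lemma}

\begin{proof}
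Identify $S$ with $\bR^2\cup\{\infty\}$ so that $r$ becomes $(x,y)\mapsto(-x,y)$ and $P$ becomes the subset $\{\pm1,\pm2,\pm3\}$ of the $x$-axis. We can arrange that $e_3$ becomes $[-1,1]$ and that the short great circle arc from $p_1^+$ to $p_2^+$ becomes $[2,3]$. Then $A'$ is the standard plat cap. A doubled element is determined by its restriction to one hemisphere, which is a disk with three marked points. Hence the doubled elements are generated by $\sigma_2\sigma_4^{-1}$ and $\sigma_1\sigma_5^{-1}$. We have $\tau_3=\sigma_3$, and $\tau_1,\tau_2$ are conjugates of $\tau_3$ by powers of $Q$. So $\Gamma$ is generated by the elements~\eqref{e:generators}.

In the plat diagram of a word in these elements, the crossings off the axis come in mirror pairs and the letters $\sigma_3^{\pm1}$ lie on the axis. The only other points on the axis are the middle maximum and the middle minimum. This is a symmetric union diagram. After deleting the letters $\sigma_3^{\pm1}$, its left half is a three-strand braid with one cap, one cup and two free ends. Joining the free ends gives a knot of bridge number at most two.
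\end{proof}

We can now state our main result.

\begin{thm}\label{t:main}
A knot $K$ is a symmetric plat if and only if there are trivial tangles $T,T_1,T_2$ such that $K=L(T_1,T_2)$ and both $L(T,T_1)$ and $L(T,T_2)$ are two-component unlinks. In particular, every knot satisfying the latter condition is a symmetric union.
\end{thm}

Triples of trivial tangles with conditions of this kind are familiar from the bridge trisections of Meier and Zupan~\cite{MZ}.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{The stabilizer of $A$}\label{ss:stabilizer}

Let $H\subset\cM$ be the stabilizer of $A$. A doubled element extends over $B$ so as to send vertical chords to vertical chords, and $\tau_i$ extends by a half turn of the $i$-th arc of $A$. Hence $\Gamma\subset H$.

Let $R$ be the rotation by $180^\circ$ about the horizontal line through the center of $B$ and the midpoint of $e_3$. It exchanges $p_3^+$ with $p_3^-$, and $p_1^\pm$ with $p_2^\mp$. Therefore
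\begin{equation}\label{e:R}
RA=A\qquad\text{and}\qquad RA'=A'.
\end{equation}
The key point of the proof is that, up to this rotation, every element of $H$ is symmetric.

\begin{prop}\label{p:index}
$H=\Gamma\cup\Gamma R$.
\end{prop}

\begin{proof}
The rotation $R$ commutes with $r$ and permutes the arcs $e_i$. So conjugation by $R$ preserves the set of doubled elements and permutes the $\tau_i$. Since $R^2=1$, the set $H_0=\Gamma\cup\Gamma R$ is a subgroup of $H$.

We claim that $H_0$ contains every $f\in\cM$ represented by a diffeomorphism preserving $e_1\cup e_2\cup e_3$. The rotations $Q$ and $R$ realize all permutations of the three arcs, so we may assume that $f$ preserves each $e_i$. After composing with half twists, we may assume that $f$ is the identity on a disk neighborhood of each $e_i$. The complement of these three disks is a pair of pants, whose mapping class group relative to the boundary is generated by the three boundary twists. These twists are the elements $\tau_i^2$, and the claim follows.

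We now use the generators of $H$ found by Hilden~\cite{Hi}, in the form given by Brendle and Hatcher~\cite[\S3]{BrH}. View the arcs of $A$ as three wickets standing in parallel planes over the segments $e_i$, so that $r$ is the reflection in the plane bisecting all of them. Then $H$ is generated by motions of three kinds:
\begin{itemize}
\item a wicket makes a half turn;
\item two adjacent wickets change places by passing beside each other;
\item two adjacent wickets change places, one passing through the other.
\end{itemize}
These generators are stated for the subgroup of the planar braid group preserving the wickets. That subgroup maps onto $H$, because a diffeomorphism of $(B,A)$ can be isotoped to fix a small disk in $S\setminus P$.

Motions of the first two kinds carry the segments $e_i$ along with the wickets, so they lie in $H_0$ by the claim. In a motion of the third kind one wicket shrinks, slides through its neighbor and grows back. This can be done symmetrically with respect to $r$, with the feet of the wickets staying off the equator. The resulting element is doubled. Hence $H=H_0$.
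\end{proof}

\begin{rmk}
Think of the wickets as cross-sections of three bands in a ribbon disk. A band may twist, or pass through another band, without breaking the mirror symmetry, but it may not pass in front of another band. Proposition~\ref{p:index} says that such a crossing can be traded for half twists by turning over everything below it. The argument depends on there being only three bands.
\end{rmk}

\subsection{Conclusion of the proof}\label{ss:conclusion}

\begin{lemma}\label{l:standard}
Let $T,T'$ be trivial tangles with $\Sigma(L(T,T'))\cong S^1\x S^2$. Then there is $f\in\cM$ with $fA=T$ and $fA'=T'$. In particular, $L(T,T')$ is the two-component unlink.
\end{lemma}

\begin{proof}
The pairs $(A,A')$ and $(T,T')$ both lift to genus two Heegaard splittings of $S^1\x S^2$. By the theorems of Haken and Waldhausen~\cite{Wa}, such a splitting is unique up to diffeomorphism. The splitting is standard, so it has a symmetry exchanging its two sides. Thus some diffeomorphism of $F$ carries the first ordered pair of handlebodies to the second. Since $r$ preserves $A$ and $A'$, after composing with a lift of $r$ if necessary we may assume that this diffeomorphism preserves orientation. Its image in $\cM$ is the required element, by the facts recalled in Subsection~\ref{ss:tangles}.
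\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $K=L(A',gA')$ with $g\in\Gamma$. Since $gA=A$, we have $L(A,gA')=L(A,A')$. So we may take $T=A$, $T_1=A'$ and $T_2=gA'$.

Conversely, let $T,T_1,T_2$ be as in the statement. The double branched cover of the two-component unlink is $S^1\x S^2$. By Lemma~\ref{l:standard} there are $f_1,f_2\in\cM$ with $f_iA=T$ and $f_iA'=T_i$. The element $h=f_1^{-1}f_2$ belongs to $H$, and
\[
K=L(f_1A',f_2A')=L(A',hA').
\]
By Proposition~\ref{p:index} we have $h=g$ or $h=gR$ for some $g\in\Gamma$. In both cases $hA'=gA'$ by~\eqref{e:R}, so $K$ is a symmetric plat. The last assertion follows from Lemma~\ref{l:plat}.
\end{proof}

\section{Applications}\label{s:applications}

\subsection{Tunnel number one knots in $S^1\x S^2$}\label{ss:tunnel}

A knot in a closed $3$-manifold has \emph{tunnel number at most one} if one can attach an arc to it so that the exterior of the union is a genus two handlebody. A surgery is \emph{integral} if its slope meets the meridian once.

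\begin{cor}\label{c:tunnel}
Let $Y$ be a $\bZ/2$-homology sphere obtained by integral surgery on a knot $\kappa\subset S^1\x S^2$ of tunnel number at most one. Then $Y\cong\Sigma(K)$ for some symmetric plat $K$.
\end{cor}

\begin{proof}
Let $V$ be a regular neighborhood of the union of $\kappa$ and the arc, and let $V_1$ be the complementary handlebody. Then $V$ is a boundary connected sum $N\natural N'$ of two solid tori, where $N$ is a tubular neighborhood of $\kappa$. The surgery replaces $N$ with a solid torus $N''$ whose meridian is a longitude of $N$. So it replaces $V$ with the handlebody $V_2=N''\natural N'$, and we have
\[
V\cup V_1=S^1\x S^2,\qquad V\cup V_2=S^3\#(S^1\x S^2),\qquad V_1\cup V_2=Y.
\]
Identify $\partial V$ with $F$, and let $T,T_1,T_2$ be the trivial tangles corresponding to $V,V_1,V_2$. By Lemma~\ref{l:standard}, $L(T,T_1)$ and $L(T,T_2)$ are two-component unlinks. The link $K=L(T_1,T_2)$ has double branched cover $Y$, and it is a knot because $H_1(Y;\bZ/2)=0$. Now apply Theorem~\ref{t:main}.
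\end{proof}

\subsection{The knot $3_1\#8_{11}$ and its relatives}\label{ss:family}

Call a triple of integers $(m,n,k)$ \emph{admissible} if $m,n\geq3$ are odd, $0<k<m$ and $\gcd(m,k)=1$. For such a triple set
\[
L_{m,n,k}=L(m^2n,\,mnk+1),\qquad K_{m,n,k}=K(m^2n,\,mnk+1).
\]
We need Lisca's classification, which we state for lens spaces of odd order.

\begin{thm}[{\cite[Theorem~1.1]{Li07b}}]\label{t:lisca}
A connected sum of lens spaces of odd orders bounds a rational homology ball if and only if it is a connected sum of manifolds each of which is, up to orientation, of one of the following types:
\begin{itemize}
\item[(a)] a lens space which bounds a rational homology ball;
\item[(b)] $L\#-L$, with $L$ a lens space;
\item[(c)] $L_{m,n,k}\#L(n,n-1)$, with $(m,n,k)$ admissible;
\item[(d)] $L_{m,n,k}\#-L_{m',n,k'}$, with $(m,n,k)$ and $(m',n,k')$ admissible. \qed
\end{itemize}
\end{thm}

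The two-bridge knots of type (a) are ribbon~\cite{Li07a} and are symmetric unions~\cite{La21a}.

We shall also use the correction terms of Ozsv\'ath and Szab\'o~\cite{OS}. For a $\bZ/2$-homology sphere $Y$, label the Spin$^c$ structures by the elements $z\in H_1(Y)$, with the spin structure labeled $0$, and write $d(Y,z)$ for the correction terms. They are additive under connected sum and change sign with the orientation. If $Y$ bounds a rational homology ball $W$, then
\begin{equation}\label{e:d}
d(Y,z)=0\quad\text{for every } z\in\ker\bigl(H_1(Y)\to H_1(W)\bigr).
\end{equation}
For odd $n\geq3$ the correction terms of $L(n,1)$ are, up to an overall sign, the numbers $\bigl((n-2i)^2-n\bigr)/4n$ for $0\leq i<n$, with $i=0$ giving the spin structure. In particular,
\begin{equation}\label{e:dL}
d(L(n,1),0)\neq0,\qquad\text{and}\qquad d(L(n,1),z)\neq d(L(n,1),0)\ \text{ for } z\neq0.
\end{equation}

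\begin{thm}\label{t:family}
For every admissible triple, $K_{m,n,k}\#K(n,n-1)$ is a symmetric plat, and hence a symmetric union.
\end{thm}

\begin{proof}
Let $\Theta\subset S^1\x S^2$ be the standard Heegaard torus. Choose a basis $\mu,\lambda$ of $H_1(\Theta)$ with $\mu$ the common meridian of the two solid tori. Let $c\subset\Theta$ be a simple closed curve in the class $k\mu+m\lambda$. Denote by $\mu_c$ the meridian of the knot $c$ and by $\lambda_c$ the longitude determined by $\Theta$. For $\varepsilon=\pm1$, let $\kappa$ be the cable of $c$ in the class $n\lambda_c+\varepsilon\mu_c$.

The knot $\kappa$ is obtained from $n$ parallel copies of $c$ in $\Theta$ by inserting the braid $(\sigma_1\cdots\sigma_{n-1})^{\pm1}$, in which one strand passes over all the others. Thus $\kappa$ is the union of an embedded arc in $\Theta$ and a single trivial bridge in one of the solid tori. Pushing the interior of the first arc into the other solid torus puts $\kappa$ in one-bridge position with respect to $\Theta$. Hence $\kappa$ has tunnel number at most one.

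Let $Y$ be the result of surgery on $\kappa$ along the slope of the cabling annulus, which is integral. By~\cite[\S7]{Go} we have $Y=Y'\#L(n,\pm1)$, where $Y'$ is obtained by surgery on $c$ with slope $n\lambda_c+\varepsilon\mu_c$. This last surgery amounts to regluing the two solid tori by the $n$-th power of a Dehn twist along $c$, whose handedness depends on $\varepsilon$. For a suitable choice of $\varepsilon$, the meridians of the two solid tori become
\[
\mu\qquad\text{and}\qquad \mu+nm(k\mu+m\lambda)=(mnk+1)\mu+m^2n\lambda.
\]
So, after orienting $Y$ suitably, $Y=L_{m,n,k}\#L(n,\eta)$ with $\eta=\pm1$.

This is a $\bZ/2$-homology sphere. By Corollary~\ref{c:tunnel}, and because mirror images of symmetric plats are symmetric plats, $Y=\Sigma(K)$ as oriented manifolds for some symmetric plat $K$. Since $K$ is ribbon, $Y$ bounds a rational homology ball. By Theorem~\ref{t:lisca}, so does $L_{m,n,k}\#L(n,-1)$. Applying~\eqref{e:d} with $z=0$ to both manifolds gives $d(L(n,\eta),0)=d(L(n,-1),0)$. Then~\eqref{e:dL} forces $\eta=-1$.

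Finally, the prime decomposition of $\Sigma(K)$ comes from that of $K$~\cite{KiT}, and a lens space is the double branched cover of a unique link, which is two-bridge~\cite{HR}. Two-bridge knots are invertible, so their connected sums do not depend on orientations. Hence $K=K_{m,n,k}\#K(n,n-1)$.
\end{proof}

For $(m,n,k)=(3,3,1)$ the summands are $K(27,10)$, which is $8_{11}$, and a trefoil.

\begin{cor}\label{c:811}
The ribbon knot $3_1\#8_{11}$ is a symmetric union. \qed
\end{cor}

By the theorem of Tanaka and Kose quoted in Subsection~\ref{ss:history}, every symmetric union diagram of a knot in Theorem~\ref{t:family} has at least two twist regions on the axis.

\subsection{Slice sums of two-bridge knots}\label{ss:stable}

\begin{thm}\label{t:stable}
A connected sum $K$ of two-bridge knots is slice if and only if $K\#J\#-J$ is a symmetric union for some knot $J$. When this holds, $J$ can be taken to be trivial or a connected sum of torus knots $K(n,1)$.
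\end{thm}

\begin{proof}
If $K\#J\#-J$ is a symmetric union then it is slice, and so is $K$. Conversely, if $K$ is slice then $\Sigma(K)$ bounds a rational homology ball. So $K$ is a connected sum of knots which, up to mirror image, correspond to the types in Theorem~\ref{t:lisca}. Those of types (a) and (b) are symmetric unions, and so are those of type (c) by Theorem~\ref{t:family}. For type (d), since $-K(n,n-1)=K(n,1)$, we have
\begin{multline}\label{e:regroup}
\bigl(K_{m,n,k}\#-K_{m',n,k'}\bigr)\#\bigl(K(n,1)\#-K(n,1)\bigr)\\
=\bigl(K_{m,n,k}\#K(n,n-1)\bigr)\#-\bigl(K_{m',n,k'}\#K(n,n-1)\bigr).
\end{multline}
The right-hand side is a symmetric union by Theorem~\ref{t:family}. It suffices to let $J$ have one summand $K(n,1)$ for each summand of type (d).
\end{proof}

The next result, proved in Section~\ref{s:equal}, shows that $J$ cannot always be taken trivial.

\begin{thm}\label{t:equal}
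Let $K_1,K_2$ be two-bridge knots of the same determinant. Then $K_1\#-K_2$ is a symmetric union if and only if $K_1=K_2$ or both $K_1$ and $K_2$ are slice.
\end{thm}

\begin{cor}\label{c:nonsym}
For every odd $m\geq5$, the knot
\[
K=K(3m^2,3m+1)\#-K(3m^2,6m+1)
\]
is an alternating three-bridge ribbon knot which is not a symmetric union. The connected sum of $K$ with the square knot is a symmetric union.
\end{cor}

\begin{proof}
We have $K=K_{m,3,1}\#-K_{m,3,2}$. This knot is alternating and three-bridge, and it is ribbon by~\cite{Li07b}. The summands are not slice, since $3m^2$ is not a square. The inverse of $3m+1$ modulo $3m^2$ is $1-3m$, and for $m\geq5$ the number $6m+1$ is congruent to neither. So $K_{m,3,1}\neq K_{m,3,2}$, and Theorem~\ref{t:equal} applies. The last assertion follows from~\eqref{e:regroup}.
\end{proof}

\section{Proof of Theorem~\ref{t:equal}}\label{s:equal}

The first lemma is a four-dimensional form of Lamm's observation~\cite{La00} that the group of a symmetric union, modulo squares of meridians, maps onto the corresponding group of the partial knot. The relation with the partial knot is also exploited in~\cite{Ac,BKN25,BKN}.

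\begin{lemma}\label{l:ball}
Let $K$ be a symmetric union with partial knot $J$. Then $\Sigma(K)$ bounds a rational homology ball $W$, built from handles of index at most two, with $\pi_1(W)\cong\pi_1(\Sigma(J))$.
\end{lemma}

\begin{proof}
Let $\Delta\subset B^4$ be the pushed-in symmetric ribbon disk, and let $W$ be the double cover of $B^4$ branched along $\Delta$. As for any ribbon disk, $W$ is a rational homology ball with handles of index at most two.

Project the knotted arc of $J$ lying in the left half-space orthogonally to $E$, obtaining a diagram of this arc. The immersed disk is a strip running along this diagram, with a half twist for each crossing of $K$ on the axis. Its ribbon singularities correspond to the crossings of the diagram: at each of them the narrower part of the strip passes through the wider one. So the usual presentation of $\pi_1(B^4\setminus\Delta)$ has one meridian generator for each arc of the diagram, and one relation $x_{i+1}=x_j^{\pm1}x_ix_j^{\mp1}$ for each crossing. Apart from the signs, this is the Wirtinger presentation of the group of $J$. The two groups therefore become isomorphic, meridians going to meridians, once the squares of the meridians are killed. Passing to the subgroups of index two gives the result.
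\end{proof}

For such a ball $W$ with boundary $Y$, the map $\pi_1(Y)\to\pi_1(W)$ is onto and $H_2(W)=0$. Moreover $|H_1(Y)|=|H_1(W)|^2$, and the linking form of $Y$ vanishes on
\[
\Lambda(W)=\ker\bigl(H_1(Y)\to H_1(W)\bigr).
\]

\begin{lemma}\label{l:cyclic}
Let $W$ be as in Lemma~\ref{l:ball}, with boundary $L\#L'$, where $L,L'$ are lens spaces and $|H_1(L')|$ divides $|H_1(L)|$. If $H_1(W)$ is cyclic, then $H_1(L)\to H_1(W)$ is onto.
\end{lemma}

\begin{proof}
Suppose that the map fails to be onto on the $\ell$-primary parts, for some prime $\ell$. Let $x,y$ generate the $\ell$-primary parts of $H_1(L)$ and $H_1(L')$. The order $\ell^e$ of $x$ is greater than one and is a multiple of the order of $y$. The image of $y$ must generate the $\ell$-primary part of $H_1(W)$, and $\Lambda(W)$ contains an element $x+\ell u\,y$ with $u\in\bZ$. Its self-linking is $\mathrm{lk}(x,x)+\ell^2u^2\,\mathrm{lk}(y,y)$. The first term has order $\ell^e$ and the second has smaller order, so the sum is nonzero. This is a contradiction.
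\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equal}]
The ``if'' part holds because $K_1\#-K_1$ and all slice two-bridge knots are symmetric unions.

Suppose that $K_1\#-K_2$ is a symmetric union with partial knot $J$. Let $p$ be the common determinant, $L_i=\Sigma(K_i)$, and let $W$ be the ball of Lemma~\ref{l:ball}, with boundary $L_1\#-L_2$. The group $G=\pi_1(W)\cong\pi_1(\Sigma(J))$ is generated by the images $x,y$ of generators of $\pi_1(L_1)$ and $\pi_1(L_2)$. These elements have finite order, and $|H_1(W)|=p$.

By the prime decomposition of $\Sigma(J)$, the group $G$ is a free product of nontrivial groups, each of which is finite or torsion-free. Each of $x,y$ is trivial or conjugate into a finite factor. The retraction of $G$ onto a factor cannot kill both $x$ and $y$. Hence all the factors are finite and there are at most two of them.

\smallskip
\noindent\emph{Case 1: $G$ is finite.} Then $G$ acts freely on a homotopy $3$-sphere, so its Sylow subgroups of odd order are cyclic. Since $H_1(W)$ is a quotient of $G$ of odd order, it is cyclic. By Lemma~\ref{l:cyclic}, both maps $H_1(L_i)\to H_1(W)$ are onto, and hence are isomorphisms. Attach a $3$-handle to $W$ along the connected sum sphere. The result is a cobordism $W'$ between $L_1$ and $L_2$, with $H_1(W')=H_1(W)$ and $H_2(W')=0$. Thus $H_1(W',L_i)=H_2(W',L_i)=0$ for $i=1,2$, and by duality $W'$ is an integral homology cobordism. Lens spaces which are integrally homology cobordant are orientation-preservingly diffeomorphic~\cite{FS,DW}. Therefore $K_1=K_2$.

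\smallskip
\noindent\emph{Case 2: $G$ has two factors.} Then $x$ is conjugate into one factor and $y$ into the other. The retractions show that the factors are cyclic, generated by the images of $x$ and $y$. Let $a,b$ be their orders. Then $ab=p$ and
\[
\Lambda(W)=aH_1(L_1)\oplus bH_1(L_2).
\]
Since the linking form vanishes on $\Lambda(W)$, the number $p$ divides both $a^2$ and $b^2$. So $a=b$ and $p=a^2$. By~\eqref{e:d} and additivity,
\begin{equation}\label{e:constant}
d(L_1,\cdot)\ \text{ is constant on the subgroup of order $a$ of $H_1(L_1)$.}
\end{equation}

Now apply Theorem~\ref{t:lisca} to $L_1\#-L_2$. If both summands are of type (a), then $K_1$ and $K_2$ are slice. If the sum is of type (b), then $K_1=K_2$. Type (c) cannot occur, because the two orders are equal. It remains to rule out type (d).

In that case, up to orientation, $L_1=L_{m,n,k}$. Since $p=a^2$, we have $n=\nu^2$ and $a=m\nu$ with $\nu\geq3$. By Theorem~\ref{t:family} and Lemmas~\ref{l:plat} and~\ref{l:ball}, the manifold $L_{m,n,k}\#L(n,n-1)$ bounds a ball $W_0$ whose first homology is cyclic of order $mn$. The group $\Lambda(W_0)$ has order $mn$, and by Lemma~\ref{l:cyclic} it projects onto $H_1(L(n,n-1))$.

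Let $Z$ be the subgroup of order $\nu$ of $H_1(L(n,n-1))$. Its preimage in $\Lambda(W_0)$ has order $m\nu=a$. So the projection of this preimage to the cyclic group $H_1(L_{m,n,k})$ lies in the subgroup of order $a$. By~\eqref{e:d} and~\eqref{e:constant}, the correction terms of $L(n,n-1)$ are constant on $Z$. This contradicts~\eqref{e:dL}.
\end{proof}

\section{Finite type invariants of symmetric unions}\label{s:vassiliev}

\subsection{Claspers}\label{ss:claspers}

We use Habiro's clasper calculus~\cite{Ha}. A \emph{$C_k$-tree} for a knot $K$ is a tree clasper with $k+1$ disk-leaves, each meeting $K$ in one point; its \emph{degree} is $k$. We write $K^C$ for the result of surgery along a union $C$ of disjoint trees. Surgeries along $C_k$-trees generate \emph{$C_k$-equivalence}. Let $\cK_k$ be the set of $C_k$-equivalence classes $[K]$ of oriented knots, and let $U$ be the unknot. We need the following facts.

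\begin{itemize}
\item[(C1)] $\cK_k$ is an abelian group under connected sum. Two knots are $C_k$-equivalent if and only if they agree on all Vassiliev invariants of degree less than $k$, with values in any abelian group. The Conway coefficient $a_2$ gives an isomorphism $\cK_3\cong\bZ$ \cite[Theorems~1.1 and~5.4, \S6]{Ha}.
\item[(C2)] For disjoint trees $C,C'$ of degrees $i,j$ we have $[U^{C\cup C'}]=[U^C]+[U^{C'}]$ in $\cK_{i+j}$. The kernel of $\cK_{k+1}\to\cK_k$ is generated by the classes $[U^G]$, with $G$ a $C_k$-tree \cite[Theorem~3.17, Propositions~4.4 and~4.6]{Ha}.
\item[(C3)] Up to sign, the class $[U^G]\in\cK_{k+1}$ of a $C_k$-tree depends only on the underlying abstract tree and on the cyclic order of its leaves along $U$ \cite[Theorems~4.3 and~4.7]{Ha}.
\item[(C4)] Let $C'$ be obtained from a $C_j$-tree $C$ by passing an edge across a strand of $U$. Let $G$ be the $C_{j+1}$-tree obtained from $C$ by inserting a node in that edge and joining it to a new leaf on that strand. Then $[U^{C'}]-[U^C]=\pm[U^G]$ in $\cK_{j+2}$ \cite[Proposition~4.5 and its proof]{Ha}.
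\end{itemize}

\begin{thm}\label{t:vassiliev}
Let $k\geq3$. A knot is $C_k$-equivalent to a symmetric union if and only if its Arf invariant vanishes.
\end{thm}

\subsection{Proof of Theorem~\ref{t:vassiliev}}

Let $\cS_k\subset\cK_k$ be the set of classes of symmetric unions.

\begin{lemma}\label{l:subgroup}
$\cS_k$ is a subgroup of $\cK_k$.
\end{lemma}

\begin{proof}
The set $\cS_k$ contains $0$ and is closed under addition. Let $K$ be a symmetric union, and choose a knot $J$ whose class is the inverse of $[K]$. Then $J\#K$ is $C_k$-equivalent to $U$, and hence so is $(-J)\#(-K)$. Therefore $[J]=[J\#-J]+[-K]$, which lies in $\cS_k$.
\end{proof}

A clasper in a symmetric union always comes with its mirror image. The next proposition uses two crossings on the axis to isolate the contribution of a single tree.

\begin{prop}\label{p:tree}
If $G$ is a $C_k$-tree for $U$ with $k\geq3$, then $[U^G]\in\cS_{k+1}$.
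\end{prop}

\begin{proof}
Draw $U$ as the boundary of a long strip along the axis, so that it has a left strand and a right strand. Let $U_+$ be obtained by pushing a short piece of the right strand over the left strand by a second Reidemeister move. This creates a bigon whose two crossings lie on the axis. Let $U_-$ be obtained by pushing it under instead. Both are symmetric union diagrams of the unknot. They agree away from the two crossings, and $\rho$ carries $U_-$ to $U_+$ with the orientation reversed. Note that the left side of the bigon belongs to the right strand.

Choose two leaves $\ell,\ell'$ of $G$ adjacent to the same node. Deleting $\ell'$ and that node gives an abstract tree of degree $k-1$. Realize it as a $C_{k-1}$-tree $C$ for $U_\pm$, lying in the open left half-space and away from the two crossings, as follows. The leaf $\ell$ sits on the left side of the bigon, and its edge leaves horizontally to the left. The other leaves sit on the left strand, below or above the bigon. We place them so that, if $\ell$ is put on the right strand of $U$ and $\ell'$ on the left strand at the height of the bigon, the cyclic order of all the leaves is that of $G$.

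Now undo the Reidemeister move, dragging $\ell$ back to the right with its strand. This shows that $U_\pm^C=U^{C_\pm}$, where $C_+$ and $C_-$ are identical except that the edge of $\ell$ passes over the left strand in $C_+$ and under it in $C_-$. By (C4) and (C3),
\begin{equation}\label{e:difference}
[U_+^C]-[U_-^C]=\pm[U^G]\quad\text{in }\cK_{k+1}.
\end{equation}

Let $\bar C=\rho(C)$. The knot $K=U_+^{C\cup\bar C}$ is a symmetric union, because the surgeries take place in the two open half-spaces and are mirror images of each other. Also $U_+^{\bar C}=-(U_-^C)$. Since $k\geq3$ we have $2(k-1)\geq k+1$, so (C2) gives
\[
[K]=[U_+^C]+[-(U_-^C)]\quad\text{in }\cK_{k+1}.
\]
Subtracting the class of the symmetric union $U_-^C\#-(U_-^C)$ leaves the left-hand side of~\eqref{e:difference}. By Lemma~\ref{l:subgroup}, $[U^G]\in\cS_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vassiliev}]
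The Arf invariant is $a_2$ modulo $2$. It is preserved by $C_k$-equivalence for $k\geq3$ and vanishes on ribbon knots, so the condition is necessary.

Conversely, let $a_2(K)$ be even. We show by induction on $k$ that $[K]\in\cS_k$. The square knot has $a_2=2$, so the case $k=3$ follows from (C1) and Lemma~\ref{l:subgroup}. Suppose that $K$ is $C_k$-equivalent to a symmetric union $K'$. Then $[K]-[K']$ lies in the kernel of $\cK_{k+1}\to\cK_k$. This kernel is contained in $\cS_{k+1}$ by (C2), Proposition~\ref{p:tree} and Lemma~\ref{l:subgroup}. Hence $[K]\in\cS_{k+1}$.
\end{proof}

In particular, no finite collection of Vassiliev invariants separates the knot of~\cite{BKN}, or a knot of Corollary~\ref{c:nonsym}, from the symmetric unions.

\end{document}
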